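# The weighted Penrose inequality with arbitrary ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the positive weighted mass theorem to a sharp Penrose inequality, with rigidity, in every dimension $n\ge3$. Only one end is asymptotically flat, the metric and the weight are unrestricted on the other ends, and no horizon is assumed to exist. The curvature hypothesis is $R+2\Delta f-c|df|^2\ge0$ for some $c>(n-1)/n$, and this range of $c$ is optimal. The case $f=0$ proves J. Zhu's conjectured Riemannian Penrose inequality without horizon.

## 1. Introduction

### 1.1 Setting and results

Let $(M^n,g)$, $n\ge3$, be a smooth, connected, complete Riemannian manifold, and let $f\in C^\infty(M)$. The boundary $\partial M$ may be empty, compact or noncompact. Put
$$P_c(g,f)=R_g+2\Delta_g f-c|df|_g^2 .$$
Thus $P_1$ is Perelman's weighted scalar curvature. On the boundary of a domain, $\nu$ is the outward normal, $H=\operatorname{div}\nu$, and $H_f=H-\partial_\nu f$.

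We assume that $M$ has a distinguished asymptotically flat (AF) end $\{|x|>1\}\subset\mathbb R^n$. This means that, on this end,
$$g_{ij}-\delta_{ij},\ f\in W^{2,p}_{-\tau},\qquad P_1(g,f)\in L^1,\qquad p>n,\quad \tfrac{n-2}2<\tau<n-2 .$$
Write $\mathcal N_r=\{|x|>r\}$ and $\omega=|S^{n-1}|$. The weighted mass of Baldauf–Ozuch [BO], suitably normalized, is
$$m=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{|x|=r}(\partial_jg_{ij}-\partial_ig_{jj}+2\partial_if)\frac{x^i}{r}.$$

An *exterior domain* is a smooth closed domain $\Omega\subset M$ such that, for some $r$, we have $\mathcal N_r\subset\Omega$ and $\Omega\setminus\mathcal N_r$ is compact. Its boundary includes any part lying in $\partial M$. Define
$$A=\inf\Big\{\int_{\partial\Omega}e^{-f}\,d\mathcal H_g^{n-1}:\ \Omega\text{ an exterior domain}\Big\}.$$
The infimum need not be attained.

**Theorem A.** *Let $n\ge3$ and $c>\frac{n-1}{n}$. Suppose that $P_c(g,f)\ge0$ on $M$ and $H_f\ge0$ on $\partial M$. Then*
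$$m\ \ge\ \frac12\Big(\frac A\omega\Big)^{\frac{n-2}{n-1}}. \tag{1.1}$$
*Equality holds if and only if one of the following occurs.*

1. *$(M,g)$ is Euclidean space and $f\equiv0$.*
2. *$A>0$ is attained by an exterior domain on which $f\equiv0$ and which is isometric to the Schwarzschild exterior*
$$\Big(\{|y|^{n-2}\ge m/2\},\ \big(1+\tfrac m2|y|^{2-n}\big)^{\frac4{n-2}}\delta\Big).$$

**Theorem B.** *For every $n\ge3$ there are a complete metric $g$ and a function $f$ on $\mathbb R\times S^{n-1}$, with an AF end, such that $P_c(g,f)\ge0$ for all $c\le\frac{n-1}n$ and $m<0$.*

### 1.2 Previous results

**All ends AF.** Baldauf–Ozuch [BO] proved that $P_1\ge0$ implies $m\ge0$ on spin manifolds. Chu–Zhu [CZ] proved this for $3\le n\le7$ without the spin assumption, with rigidity. Law–Lopez–Santiago [LLS] reduced these statements to the unweighted theorem, for all $c\ge\frac{n-2}{n-1}$, by passing to the metric $e^{-2f/(n-1)}g$.

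The Riemannian Penrose inequality for a compact horizon is due to Huisken–Ilmanen [HI] and Bray [Br] for $n=3$, to Bray–Lee [BL] for $n\le7$, and to Bi–Zhu [BZ1] for all $n$. McCormick [Mc] deduced its weighted version for $n\le 7$ by the same conformal change. That reduction breaks down on arbitrary ends, where the conformal metric may be incomplete.

**Arbitrary ends, positivity of mass.** For $f=0$ and $n\le7$ this is due to Lesourd–Unger–Yau, Lee–Lesourd–Unger and Zhu [LUY, LLU, Z1]. Brendle–Wang [BW] proved a weighted positive mass theorem in all dimensions, with arbitrary ends when $n\ge4$. Their hypothesis is an integral condition implied by $P_{(n+1)/(n+2)}>0$. X. Wang [Wa] gave a spinorial proof on spin manifolds and observed that it tolerates a smaller coefficient in that condition. These results give no area term.

**Arbitrary ends, Penrose inequality.** Zhu [Z2] proved (1.1), with rigidity, for $f=0$ and $M=\mathbb R^3\setminus\{0\}$. He conjectured it for $f=0$ in every dimension and topology. His infimum is over hypersurfaces homologous to a coordinate sphere. It equals $A$, because each such hypersurface contains the boundary of an exterior domain.

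### 1.3 What is new

The main contribution is the sharp area term and its equality case in the presence of arbitrary ends. To my knowledge this was open even for $f=0$, apart from Zhu's three-dimensional case. In the equality case, the existence of a compact horizon is part of the conclusion. The theorem of [CZ] is recovered by taking $c=1$, $n\le7$ and all ends AF, and discarding the area term.

The constant $(n-1)/n$ is familiar from spectral estimates for scalar curvature [Da]. Theorems A and B show that it is the exact threshold here and that the endpoint fails. By contrast, smaller values of $c$ are allowed when all ends are AF.

The proof reduces (1.1) to the Penrose inequality for a compact horizon. We show that the exterior of a suitable $\mu$-bubble satisfies a trace inequality with constant close to $1$. A Robin problem then makes its boundary mean-convex, *increases* all weighted areas, and hardly changes the mass. For $n\ge8$ the bubble may be singular. We handle this by constructing a bubble that is strictly mean-convex near its own singular set.

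The $\mu$-bubbles and the idea of mean-convex smoothing are due to Gromov [Gr1, Gr2]; see also [BZ2]. Prescribing functions that blow up were used for arbitrary ends in [LUY, Z2]. The rigidity proof uses the first variation of Bray's conformal flow and the doubling argument of [BM, Br].

For $n\le7$ the proof relies only on published results. For $n\ge8$ it also relies on the preprints [BW, BZ1], and only through Theorem 2.1.

## 2. Preliminaries

### 2.1 The conformal metric

Put
$$c_0=\tfrac{n-2}{n-1},\qquad \kappa=c-c_0,\qquad \gamma=e^{-\frac{2f}{n-1}}g,$$
$$d\mu=e^{-f}dv_g,\qquad d\sigma=e^{-f}d\mathcal H^{n-1}_g,\qquad \operatorname{div}_fY=\operatorname{div}Y-df(Y),\qquad \Delta_f=\operatorname{div}_f\nabla .$$
Norms are taken with respect to $g$ unless indicated. The conformal change formulas (see [LLS, Mc]) show that $\sigma$ is $\gamma$-area and that
$$R_\gamma=e^{\frac{2f}{n-1}}P_{c_0}(g,f),\qquad H_\gamma=e^{\frac f{n-1}}H_f,\qquad m_{\rm ADM}(\gamma)=m. \tag{2.1}$$
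In particular,
$$P_c(g,f)\ge0\iff R_\gamma\ge\kappa|df|^2_\gamma. \tag{2.2}$$

Write $\operatorname{Flux}\phi=\lim_{r\to\infty}\int_{|x|=r}\partial_r\phi$. If $\phi>0$, and $\phi-1\in W^{2,p}_{-\tau}$ and $\Delta\phi\in L^1$ on the end, then
$$m_{\rm ADM}(\phi^{\frac4{n-2}}\gamma)=m_{\rm ADM}(\gamma)-\frac{2}{(n-2)\omega}\operatorname{Flux}\phi. \tag{2.3}$$
Harmonic and $f$-harmonic functions in $L^{2n/(n-2)}$ of the end belong to $W^{2,p}_{-\tau}$. This follows from the barrier $|x|^{-\tau'}$, where $\tau<\tau'<n-2$, and elliptic estimates.

### 2.2 The quoted mass inequality

**Theorem 2.1** ([SY, Br, BL] for $n\le7$; [BW, BZ1] in general). *Let $(X,\eta)$ be connected and consist of a compact set and one AF end. Suppose that $R_\eta\ge0$ and that $\partial X$ is empty or smooth with $H>0$. Then*
$$m_{\rm ADM}(\eta)\ge\tfrac12\big(A(X,\eta)/\omega\big)^{\frac{n-2}{n-1}},$$
*where $A(X,\eta)$ is the infimum of the boundary areas of exterior domains in $X$.*

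If $\partial X=\emptyset$, this is the positive mass theorem. Otherwise $\partial X$ is a strict barrier. Its outermost minimizing enclosure is therefore a compact, locally area-minimizing boundary in the interior of $X$, of area $A(X,\eta)$, and [BZ1, Theorem 1.2] applies to its exterior.

The cited papers assume stronger decay. The version above follows from the standard density theorem ([SY, LLU]): cut the metric off to the Euclidean one far out and correct it conformally, with Neumann condition on $\partial X$. This preserves $R\ge0$ and $H>0$, the metrics converge uniformly, and the masses converge.

### 2.3 Sets of finite perimeter

Attach an open collar to $\partial M$ to obtain $M^+$, and extend $g$ and $f$. Let $\operatorname{Per}$ denote $\gamma$-perimeter in $M^+$. An *exterior set* is a finite perimeter subset of $M$ that differs from $\mathcal N_2$ by a relatively compact set. By smooth approximation, $A$ is also the infimum of $\operatorname{Per}$ over exterior sets. We have
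$$\operatorname{Per}(E\cap F)+\operatorname{Per}(E\cup F)\le\operatorname{Per}E+\operatorname{Per}F. \tag{2.4}$$
Suppose $D$ is a smooth domain, $F\setminus D$ is relatively compact, and $Y$ is a unit field near $\overline{F\setminus D}$ that extends the outward normal of $D$. The divergence theorem gives
$$\operatorname{Per}F-\operatorname{Per}(F\cap D)\ge\int_{F\setminus D}\operatorname{div}_fY\,d\mu. \tag{2.5}$$

A set $E$ is a *$\Lambda$-minimizer* if $\operatorname{Per}(E;B)\le\operatorname{Per}(F;B)+\Lambda\mu(E\triangle F)$ whenever $E\triangle F\Subset B$ and $B$ is a ball of radius at most $1/\Lambda$. We write $E_j\to E$ if the sets converge in $L^1_{\rm loc}$ and each compact subset of $E$ lies in $E_j$ for large $j$. We use the following standard facts [Gi, Ma, Ta].

* **(G1)** A $\Lambda$-minimizer has an open representative, which we always use. Both it and its complement have locally uniformly positive volume density at boundary points. The boundary is a $C^{1,\alpha}$ hypersurface outside a closed set $\operatorname{Sing}E$ of dimension at most $n-8$. Regular points are dense in the boundary.
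* **(G2)** A sequence of $\Lambda$-minimizers has a convergent subsequence, and the boundaries converge locally in Hausdorff distance. Limits of singular points are singular. The same holds for blow-up sequences, whose limits minimize perimeter in $\mathbb R^n$.
* **(G3)** A boundary point is regular if a tangent cone there contains, or is contained in, a half-space.

We also need a consequence of (G1).

* **(G4)** Let $G$ be locally a $\Lambda$-minimizer and let $O$ be a union of components of $G$. Suppose a bounded $v\in H^1_{\rm loc}(M^+)$ vanishes a.e. outside $G$ and is harmonic in $O$. Then $v|_O$ tends to $0$ at each point of $\partial O$.

Indeed, quasi-every point is a Lebesgue point of $v$, so the density bound gives $v=0$ quasi-everywhere on $\partial G\supset\partial O$. The same bound verifies Wiener's criterion at every point of $\partial O$.

## 3. Singular sets of nested minimizers

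In this section, balls and distances refer to $\gamma$.

**Lemma 3.1.** *Fix a compact set $W_0\subset M^+$ and $\Lambda>0$. There is a function $\vartheta$, with $\vartheta(r)\to0$ as $r\to0$, that has the following property. Let $\mathcal F$ be a family of $\Lambda$-minimizers with boundaries in $W_0$, totally ordered by inclusion. Then the $r$-neighborhood of $S_{\mathcal F}=\bigcup_{E\in\mathcal F}\operatorname{Sing}E$ has measure at most $\vartheta(r)$.*

*Proof.* We claim that there is $\alpha>0$, independent of $\mathcal F$, such that every ball $B_r(x)$ with $x\in W_0$ and $r\le\alpha$ contains a ball of radius $\alpha r$ that misses $S_{\mathcal F}$.

Suppose not. Then there are families $\mathcal F_j$ and balls of radii tending to zero such that, after rescaling the balls to unit size, the sets $S_{\mathcal F_j}$ become dense in the Euclidean unit ball. Choose $E_j\in\mathcal F_j$ with singular points tending to $0$. By (G2), a subsequence converges to a perimeter minimizer $E$ with $0\in\partial E$.

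Pick a regular point $y\in\partial E\cap B_{1/2}$, and choose $E_j'\in\mathcal F_j$ with singular points tending to $y$. A subsequence converges to a minimizer $E'$ that is singular at $y$. But $E'\subset E$ or $E\subset E'$, so $E'$ is regular at $y$ by (G3). This contradiction proves the claim.

Cover $W_0$ by finitely many small coordinate cubes. By the claim, there is an integer $\ell$ such that, whenever a small cube is divided into $\ell^n$ equal subcubes, one of them misses $S_{\mathcal F}$. Thus $S_{\mathcal F}$ is covered by $C(\ell^n-1)^j$ cubes of side comparable to $\ell^{-j}$. Its $\ell^{-j}$-neighborhood has measure at most $C(1-\ell^{-n})^j$. ∎

## 4. Exterior domains with a trace inequality

This section uses completeness and $H_f\ge0$ on $\partial M$. It uses no assumption on scalar curvature.

Let $Z=\nabla|x|/|\nabla|x||$. Fix $r_0>1$ such that $\operatorname{div}_fZ>0$ on $\overline{\mathcal N_{r_0}}$, and put $K=\{2r_0\le|x|\le3r_0\}$. Applying (2.5) to complements gives, for every exterior set $F$,
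$$\operatorname{Per}F-\operatorname{Per}(F\cup\mathcal N_{r_0})\ge\int_{\mathcal N_{r_0}\setminus F}\operatorname{div}_fZ\,d\mu. \tag{4.1}$$

**Proposition 4.1.** *For every $\lambda>1$ and $\varepsilon>0$ there are a connected exterior domain $\Omega\supset\mathcal N_{2r_0}$ and a smooth function $h\ge0$ on $\partial\Omega$ such that*
$$H_f+h>0\quad\text{on }\partial\Omega, \tag{4.2}$$
$$\int_{\partial\Omega}hv^2\,d\sigma\le\lambda\int_\Omega|dv|^2d\mu+\varepsilon\int_Kv^2d\mu\qquad\text{for all }v\in H^1_{\rm loc}(\Omega). \tag{4.3}$$

The boundary $\partial\Omega$ is allowed to be empty.

*Proof.* Fix $\theta\in(0,\frac12)$ so small that
$$(1+\theta)^2\lambda_\theta\le\lambda,\qquad\text{where }\ \lambda_\theta=\frac{(1+\theta)^2}{1-\theta-\theta^2}.$$

**Step 1: the bubble problem.** By completeness there is a smooth $\varrho\ge0$ that vanishes on $\mathcal N_{r_0}$, is proper on $M\setminus\mathcal N_{r_0}$, and satisfies $|d\varrho|\le1$. Fix a cutoff $0\le\chi\le1$ that equals $1$ outside $\mathcal N_{2r_0}$ and $0$ on $\mathcal N_{3r_0}$. For a large regular value $L$ of $\varrho$, put
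$$k=\frac{\chi}{\theta(L-\varrho)}\quad\text{on }\{\varrho<L\}.$$
Then $k<\operatorname{div}_fZ$ on $\mathcal N_{r_0}$, and
$$|dk|\le\theta k^2+C_1L^{-1}\mathbf 1_K, \tag{4.4}$$
where $C_1>0$ is independent of $L$.

Since $k$ blows up as $\varrho\to L$, we can choose $L-1<L''<L'<L$ so that
$$k+\operatorname{div}_f(\nabla\varrho/|\nabla\varrho|)>0\quad\text{on }\{L''\le\varrho\le L'\}.$$
Let $W=\{\varrho\le L'\}\subset M$, and let $W_0=W\setminus\mathcal N_{4r_0}$, which is compact. For smooth $q$ with $-1\le q\le k$, consider
$$J_q(E)=\operatorname{Per}E+\int_{E\cap W_0}q\,d\mu,\qquad \mathcal N_{4r_0}\subset E\subset W .$$
Minimizers exist by the direct method. Applying (2.5) to each smooth obstacle shows that they are $\Lambda$-minimizers, with $\Lambda$ independent of $q$.

Every minimizer $G$ of $J_k$ stays away from the obstacles. By (4.1) it contains $\mathcal N_{r_0}$, and by (2.5) it lies in $\{\varrho\le L''\}$. Again by (2.5), it misses a collar of $\partial M\cap W$, because $H_f+k>0$ there.

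**Step 2: a bubble that is mean-convex near its singularities.** Keep $L$ fixed and let $r>0$ be small. Start with $q_0=k$ and a minimizer $E_0$ of $J_{q_0}$.

Suppose that $q_j$, $E_j$ and points $x_0,\dots,x_{j-1}$ have been chosen. Stop if $\operatorname{Sing}E_j\subset\bigcup_{i<j}B_r(x_i)$. Otherwise choose a singular point $x_j$ outside this union. Take a cutoff $0\le\zeta_j\le1$ that equals $1$ on $B_r(x_j)$ and is supported in $B_{2r}(x_j)$, and put
$$q_{j+1}=(1-\zeta_j)q_j-\zeta_j .$$
Then $-1\le q_{j+1}\le q_j$. If $F$ minimizes $J_{q_{j+1}}$, then (2.4) gives
$$J_{q_{j+1}}(F\cup E_j)+J_{q_j}(F\cap E_j)\le J_{q_{j+1}}(F)+J_{q_j}(E_j).$$
Hence $E_{j+1}=F\cup E_j$ also minimizes $J_{q_{j+1}}$, and it contains $E_j$.

The points $x_j\in W_0$ are $r$-separated, so the process stops. The final pair $(q,E)$ satisfies $q=-1$ near $S:=\operatorname{Sing}E$. Since the $E_j$ are nested, Lemma 3.1 gives
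$$\mu\{q\ne k\}\le\vartheta(2r).$$

Thus $q\to k$ in $L^n$ as $r\to0$. Along a subsequence, the sets $E$ converge to a minimizer $G$ of $J_k$. By (G2) and Step 1, for small $r$ in this subsequence, $E$ contains $\mathcal N_{3r_0/2}$ and $\partial E$ misses the obstacles. Consequently $\partial E\setminus S$ is smooth and satisfies
$$H_f=-q\ge-k,\qquad H_f=1\ \text{ near }S. \tag{4.5}$$

**Step 3: the trace inequality on $E$.** Let $\phi\ge0$ be smooth and vanish on $\mathcal N_{3r_0}$. Compare $E$ with $E\setminus\{\phi>t\}$ and integrate over $t>0$. The coarea formula gives
$$\int_{\partial E}\phi\,d\sigma+\int_Eq\phi\,d\mu\le\int_E|d\phi|\,d\mu .$$
By Hölder's inequality and the Sobolev inequality for BV functions supported in $W_0$,
$$\int_E(k-q)\phi\,d\mu\le C(W_0)\|k-q\|_{L^n}\Big(\int_E|d\phi|\,d\mu+\int_{\partial E}\phi\,d\sigma\Big).$$
So for small $r$,
$$\int_{\partial E}\phi\,d\sigma+\int_Ek\phi\,d\mu\le(1+\theta)\int_E|d\phi|\,d\mu. \tag{4.6}$$

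This extends to bounded nonnegative $\phi\in W^{1,1}(E)$ that vanish on $\mathcal N_{3r_0}$, with traces taken on $\partial E\setminus S$. Indeed, $\mathcal H^{n-1}(S)=0$, so there are cutoffs that vanish near $S$, tend to $1$ off $S$, and have gradients tending to $0$ in $L^1$. Away from $S$ the boundary is smooth and the usual approximation applies.

It follows that $E$ is connected. Otherwise (4.6) would fail for the characteristic function of a component that does not contain the end, since $k>0$ there.

Now take $\phi=kv^2$, with $v$ bounded and $dv\in L^2(E)$. By (4.4),
$$\int_{\partial E}kv^2d\sigma\le\int_E\Big(2(1+\theta)k|v||dv|-(1-\theta-\theta^2)k^2v^2\Big)d\mu+\frac{2C_1}L\int_Kv^2d\mu .$$
Completing the square gives
$$\int_{\partial E}kv^2d\sigma\le D_E(v):=\lambda_\theta\int_E|dv|^2d\mu+\frac{2C_1}L\int_Kv^2d\mu. \tag{4.7}$$
By truncation, this holds for all $v\in H^1_{\rm loc}(E)$ with $dv\in L^2(E)$.

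**Step 4: smoothing.** In this step, distances and Hessians refer to $\gamma$. Call a smooth function *strictly $(n-1)$-convex* if its Hessian has positive trace on every tangent hyperplane.

Choose open sets $S\subset U_1\Subset U_2\Subset\operatorname{int}\{q=-1\}$, taking them empty if $S=\emptyset$. On $E$, let $d=\operatorname{dist}(\cdot,\partial E)$ and $\Phi=d^{-2n}$. Where $d$ is small, these functions are smooth outside $U_1$.

We claim that, at each $x\in U_2\cap E$ with $d(x)$ small, $\Phi$ is touched from below by a smooth strictly $(n-1)$-convex function.

A nearest point $y\in\partial E$ is regular by (G3). By (4.5), $H_\gamma(y)\ge2\delta$ for a fixed $\delta>0$. Bend a small piece of $\partial E$ slightly away from $E$, to second order at $y$. This gives a hypersurface $\Gamma$ outside $E$, through $y$, with mean curvature at least $\delta$ at $y$, and for which $x$ is not a focal point. Its distance function $d_\Gamma$ is smooth near $x$, and $d_\Gamma\ge d$ with equality at $x$.

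Let $\kappa_1,\dots,\kappa_{n-1}$ be the eigenvalues of $-\nabla^2d_\Gamma(x)$ on $(\nabla d_\Gamma)^\perp$. The Riccati equation, and comparison with the distance from $y$, give
$$\sum_i\kappa_i\ge\delta-Cd>0,\qquad \kappa_i\ge-2/d .$$
Up to a positive factor, the Hessian of $d_\Gamma^{-2n}$ has eigenvalues $\kappa_1,\dots,\kappa_{n-1},(2n+1)/d$. Any $n-1$ of these have positive sum, which proves the claim.

Fix a small $s>0$ and let $T=\overline{U_1}\cap\{s\le d\le4s\}$. For each $x\in T$, subtract a small multiple of $\operatorname{dist}(x,\cdot)^2$ from the touching function, and then add a small constant. This gives a strictly $(n-1)$-convex function $\Phi_x$ on a closed ball $B_x\subset U_2\cap E$, centered at $x$ and of radius less than $s$, such that
$$\Phi_x(x)>\Phi(x),\qquad \Phi_x<\Phi\ \text{ on }\partial B_x,\qquad \Phi_x<\Phi+\tfrac12\ \text{ on }B_x .$$
Finitely many of the sets $\{\Phi_x>\Phi\}$ cover $T$. Let $\tilde\Phi$ be a regularized maximum [De, Lemma I.5.18] of $\Phi$ and these finitely many $\Phi_x$, each used on its own ball.

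The regularized maximum is smooth and convex, its partial derivatives are nonnegative with sum $1$, and it ignores any argument sufficiently far below the largest. For a small regularization parameter, it ignores $\Phi$ near $T$ and ignores $\Phi_x$ near $\partial B_x$. Therefore, on $\{s<d<4s\}$:

* $\tilde\Phi$ is smooth and $\Phi\le\tilde\Phi\le\Phi+1$;
* $\tilde\Phi$ is strictly $(n-1)$-convex in $U_2$;
* $\tilde\Phi=\Phi$ outside the $s$-neighborhood of $U_1$.

Choose a regular value $t\in((3s)^{-2n},(2s)^{-2n})$ of $\tilde\Phi$. Let $\Omega_s$ be the component of $\{\tilde\Phi\le t\}\cup\{d\ge4s\}$ that contains the end. It is an exterior domain, and $H_f>0$ on $\partial\Omega_s\cap U_2$. As $s\to0$, we have $\Omega_s\to E$ because $E$ is connected, and the boundaries converge smoothly away from $\overline{U_1}$.

**Step 5: conclusion.** Take a cutoff $0\le\xi\le1$ that vanishes near $\overline{U_1}$ and equals $1$ outside $U_2$. Put $h=(1+\theta)\xi k$ on $\partial\Omega_s$. Since $k>0$ on $\partial E$, (4.5) and Step 4 give (4.2) for small $s$.

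We claim that, for small $s$,
$$\int_{\partial\Omega_s}\xi kv^2d\sigma\le(1+\theta)D_{\Omega_s}(v)\quad\text{for all }v.$$
Otherwise there are $s_j\to0$ and functions $v_j$ for which the left side equals $1$ and $D_{\Omega_{s_j}}(v_j)\le(1+\theta)^{-1}$. Since $E$ is connected, the Poincaré inequality bounds $v_j$ in $H^1$ on compact subsets of $E$. It also bounds them in finitely many smoothly converging boundary charts that cover $\partial\Omega_{s_j}\cap\operatorname{supp}\xi$. By compactness of the trace map in those charts, a weak limit $v$ satisfies
$$\int_{\partial E}\xi kv^2d\sigma=1,\qquad D_E(v)\le(1+\theta)^{-1}.$$
This contradicts (4.7).

Hence (4.3) holds with $\varepsilon=8C_1/L$, and $L$ may be taken arbitrarily large. ∎

**Remark 4.2.** The proof gives slightly more. For each large regular value $L$ there are a minimizer $G$ of $J_k$ and a sequence of domains converging to $G$, all satisfying Proposition 4.1 with $\varepsilon=8C_1/L$.

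## 5. Proof of the inequality

Define
$$\beta=\frac12\Big(c_0+\frac{(1-c_0)^2}{\kappa}\Big).$$
The hypothesis $c>\frac{n-1}n$ says that $\kappa>\frac1{n(n-1)}$, and so $0<\beta<1$. Fix $\lambda>1$ with $\beta\lambda<1$. Take $\Omega$ and $h$ from Proposition 4.1, with $\varepsilon$ small. The constants $C$ below are independent of $\varepsilon$.

Let $\mathcal H$ be the completion, in the norm $\|dv\|_{L^2(\mu)}$, of the smooth functions on $\Omega$ that vanish near infinity. The Sobolev inequality on the fixed region $\mathcal N_{2r_0}$ gives $\int_Kv^2d\mu\le C\|dv\|^2$. By (4.3), the form
$$B(v,z)=\int_\Omega\langle dv,dz\rangle\,d\mu-\beta\int_{\partial\Omega}hvz\,d\sigma$$
satisfies $B(v,v)\ge(1-\beta\lambda-C\varepsilon)\|dv\|^2$. It is therefore uniformly coercive for small $\varepsilon$.

Taking $v=1$ in (4.3) gives $\int_{\partial\Omega} h\,d\sigma\le C\varepsilon$. Hence $|\int_{\partial\Omega} hz\,d\sigma|\le C\sqrt\varepsilon\,\|dz\|$ for $z\in\mathcal H$. So there is a unique $v\in\mathcal H$ with
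$$B(v,z)=\beta\int_{\partial\Omega}hz\,d\sigma\quad\text{for all }z\in\mathcal H,$$
and $\|dv\|\le C\sqrt\varepsilon$. Testing with $v_-=\max(-v,0)$ gives $B(v_-,v_-)\le0$, so $v\ge0$. Thus $u=1+v$ is smooth and satisfies
$$\Delta_fu=0,\qquad \partial_\nu u=\beta hu,\qquad u\ge1,\qquad \int_\Omega|du|^2d\mu+\int_{\partial\Omega}hu\,d\sigma\le C\varepsilon. \tag{5.1}$$

Put
$$\psi=\beta^{-1}\log u\ge0,\qquad \hat f=f-\psi,\qquad \hat\gamma=e^{-\frac{2\hat f}{n-1}}g\ \ge\ \gamma .$$
Since $\Delta\psi=\langle df,d\psi\rangle-\beta|d\psi|^2$, the definition of $\beta$ gives
$$\begin{aligned}
P_{c_0}(g,\hat f)&=P_c(g,f)+\kappa|df|^2-2(1-c_0)\langle df,d\psi\rangle+(2\beta-c_0)|d\psi|^2\\
&=P_c(g,f)+\kappa\Big|df-\frac{1-c_0}\kappa\,d\psi\Big|^2\ \ge\ 0 .
\end{aligned}$$
This expression is integrable on the end. On $\partial\Omega$ we have $H_{\hat f}=H_f+h>0$. By (2.1), Theorem 2.1 applies to $(\Omega,\hat\gamma)$.

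The divergence theorem gives $\operatorname{Flux}u=-\beta\int_{\partial\Omega} hu\,d\sigma$. Therefore
$$m_{\rm ADM}(\hat\gamma)=m+\frac1{(n-1)\omega}\int_{\partial\Omega}hu\,d\sigma=m+O(\varepsilon). \tag{5.2}$$
Every exterior domain of $\Omega$ is an exterior domain of $M$, and $\hat\gamma\ge\gamma$. Hence $A(\Omega,\hat\gamma)\ge A$, and
$$m+C\varepsilon\ge\tfrac12(A/\omega)^{\frac{n-2}{n-1}}.$$
Letting $\varepsilon\to0$ proves (1.1). ∎

## 6. The case of equality

Both alternatives in Theorem A give equality. For the converse, assume throughout this section that equality holds in (1.1).

For an exterior set $E$, define
$$\operatorname{cap}E=\frac1{(n-2)\omega}\inf\int|dv|_\gamma^2\,dv_\gamma .$$
The infimum is over $v\in H^1_{\rm loc}(M^+)$ with $v=0$ a.e. outside $E$ and $1-v\in L^{2n/(n-2)}(\mathcal N_2)$. The minimizer, called the *potential* of $E$, takes values in $[0,1]$ and has flux $(n-2)\omega\operatorname{cap}E$. By weak compactness, $\operatorname{cap}$ is lower semicontinuous under $L^1$ convergence of sets.

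### 6.1 A lower bound for capacity

**Lemma 6.1.** *Every minimizer $G$ of a functional $J_k$ from Section 4 satisfies $\operatorname{cap}G\ge m$.*

*Proof.* We may assume $m>0$, so that $A>0$. Let $v$ be the potential of $G$. It is continuous by (G4). Choose a smooth convex function $\Psi$ on $[0,1]$ that vanishes near $0$, is affine near $1$, and has $\Psi(1)=1$. The slope $\Psi'(1)$ can be taken arbitrarily close to $1$. The function $w=\Psi(v)$ is smooth and $\gamma$-subharmonic, and $\operatorname{supp}w\subset G$.

We first show that any exterior domains $F_j$ with $\operatorname{Per}F_j\to A$ satisfy
$$\sigma(\partial F_j\cap\operatorname{supp}w)\to0. \tag{6.1}$$
Let $k_*=\operatorname{div}_fZ$ on $\mathcal N_{r_0}$ and $k_*=k$ on the rest of $G$, so that $k_*>0$. For an exterior set $F\subset G$, combining (4.1) with $J_k(F\cup\mathcal N_{r_0})\ge J_k(G)$ gives
$$\operatorname{Per}F\ge\operatorname{Per}G+\int_{G\setminus F}k_*\,d\mu .$$
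On the other hand, (2.4) and $\operatorname{Per}(F_j\cup G)\ge A$ give $\operatorname{Per}(F_j\cap G)\le\operatorname{Per}G+o(1)$. Hence $F_j\cap G$ converges to $G$ in $L^1_{\rm loc}$. By lower semicontinuity, the perimeter of $F_j\cap G$ outside $\operatorname{supp}w$ is at least $\operatorname{Per}G-o(1)$. This proves (6.1).

For small $t>0$, put $g_t=(1-tw)^{4/(n-2)}g$ and $\gamma_t=(1-tw)^{4/(n-2)}\gamma$. Since $w$ is subharmonic,
$$R_{\gamma_t}\ge(1-tw)^{-\frac4{n-2}}R_\gamma\ge\kappa|df|^2_{\gamma_t}.$$
The metric $g_t$ is complete and equals $g$ near $\partial M$. By (2.2), after rescaling the AF coordinates, (1.1) applies to $(g_t,f)$. By (2.3) and scaling, its mass is
$$m_t=(1-t)^2m+2t(1-t)\Psi'(1)\operatorname{cap}G .$$

Let $A_t\le A$ be its area infimum. Choose exterior domains $F_t$ whose boundaries have $\gamma_t$-area at most $A_t+t^2$. Then $\operatorname{Per}F_t\to A$, so by (6.1),
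$$A_t+t^2\ge\operatorname{Per}F_t-Ct\,\sigma(\partial F_t\cap\operatorname{supp}w)\ge A-o(t).$$
Now (1.1) gives $m_t\ge m-o(t)$, that is, $\Psi'(1)\operatorname{cap}G\ge m$. Let $\Psi'(1)\to1$. ∎

### 6.2 A mass bound on doubles

Put $a=\frac{4(n-1)}{n-2}$. Let $X$ be the double of one of the manifolds $(\Omega,\hat\gamma)$ of Section 5, with halves labelled $+$ and $-$. If $\partial\Omega=\emptyset$, then $X$ is the disjoint union of two copies.

**Lemma 6.2.** *Let $\eta$ be a smooth, compactly supported modification of the doubled metric away from the seam. Let $V\le R_\eta$ be smooth and compactly supported away from the seam. Suppose that*
$$Q(\phi)=\int_X(a|d\phi|_\eta^2+V\phi^2)\,dv_\eta$$
*dominates a positive multiple of the Dirichlet energy on compactly supported functions. Then*
$$2(n-1)\omega\,m_{\rm ADM}(\hat\gamma)\ge\inf\{Q(\phi):\ \phi\to1\text{ at the }+\text{ end},\ \phi\to0\text{ at the }-\text{ end}\}.$$

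*Proof.* Suppose first that $\eta$ is smooth across the seam. For $b\ge0$, let $\phi_b$ be the unique minimizer of $Q$ with limits $1$ and $b$ at the two ends. It solves $a\Delta\phi_b=V\phi_b$. It is nonnegative because $|\phi_b|$ is also a minimizer, and it is positive when $b>0$ by the strong maximum principle.

For $b>0$, the metric $\phi_b^{4/(n-2)}\eta$ has nonnegative scalar curvature. Cut off the $-$ end along a large sphere and apply Theorem 2.1 to the component containing the $+$ end. By (2.3),
$$2(n-1)\omega\,m_{\rm ADM}(\hat\gamma)\ge a\operatorname{Flux}_+\phi_b .$$
Since $\phi_b$ is affine in $b$, the right side tends to $a\operatorname{Flux}_+\phi_0=Q(\phi_0)$ as $b\to0$.

In general, $\partial\Omega$ has $H_{\hat\gamma}>0$, so Miao's mollification [Mi, Proposition 3.1] applies. It gives metrics $\eta_\delta\to\eta$ uniformly, equal to $\eta$ outside a $\delta$-neighborhood of the seam, with scalar curvature at least $-C$ inside it. Apply the smooth case with $V-C\chi_\delta$ in place of $V$, where $\chi_\delta$ is a cutoff equal to $1$ on that neighborhood and $\|\chi_\delta\|_{L^{n/2}}\to0$. By the Sobolev inequality on $X$, coercivity persists and the infima converge. ∎

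### 6.3 Passing to a limit

Take regular values $L_i\to\infty$, and let $G_i$ be the minimizers from Remark 4.2. The functions $k_i$ tend to $0$ locally uniformly, and the obstacles $W_i$ exhaust $M$. By (G2), a subsequence of $G_i$ converges to a set $G\supset\mathcal N_{r_0}$ that is locally a $\Lambda$-minimizer. At this stage $\partial G$ could be empty or noncompact. Let $O$ be the component of $G$ that contains the end.

By Remark 4.2, Lemma 6.1 and lower semicontinuity, we can choose domains $\Omega_i$ as in Proposition 4.1 such that
$$\varepsilon_i\to0,\qquad \Omega_i\to G,\qquad \operatorname{cap}\Omega_i\ge m-1/i .$$
Let $\gamma_i\ge\gamma$ be the conformal metrics on $\Omega_i$ built in Section 5, and let $m_i$ be their masses. By (5.1), (5.2) and interior estimates, $m_i\to m$ and $\gamma_i\to\gamma$ in $C^\infty_{\rm loc}(O)$.

Let $v_i$ and $\mathcal C_i$ be the potential and the capacity of $\Omega_i$ with respect to $\gamma_i$. Enlarging a metric conformally increases Dirichlet energy, so $\mathcal C_i\ge\operatorname{cap}\Omega_i$.

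On the double $X_i$, let $\phi_i=(1\pm v_i)/2$ on the two halves. This function is weakly harmonic, and
$$a\int_{X_i}|d\phi_i|^2_{\gamma_i}\,dv_{\gamma_i}=2(n-1)\omega\,\mathcal C_i .$$
Lemma 6.2 with $V=0$ gives $\mathcal C_i\le m_i$. Hence
$$\mathcal C_i\to m,\qquad m_i-\mathcal C_i\to0. \tag{6.2}$$

Extend $v_i$ by zero. A subsequence converges weakly in $H^1_{\rm loc}(M^+)$, and smoothly on compact subsets of $O$, to a function $0\le v\le1$. The limit vanishes a.e. outside $G$ and is $\gamma$-harmonic in $O$. It tends to $1$ in the AF end, with flux $(n-2)\omega m$. By (G4), it tends to $0$ on $\partial O$.

**Lemma 6.3.** *On $O$ we have $f\equiv0$. Each of the metrics $g_\pm=\big(\frac{1\pm v}2\big)^{4/(n-2)}g$ is Ricci-flat wherever its conformal factor is positive.*

*Proof.* Fix a ball $B\Subset O$, and take a symmetric tensor $T$ and a cutoff $0\le\zeta\le1$, both supported in $B$. Regard $B$ as lying in either half of $X_i$. For small $t\ge0$, put
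$$\eta_t=\gamma_i+tT,\qquad V_t=R_{\eta_t}-R_{\gamma_i}+t\zeta R_{\gamma_i}\le R_{\eta_t}.$$
Let $Q_t$ be the corresponding form from Lemma 6.2.

For compactly supported $z$ on $X_i$ we have $\int_Bz^2\le C\|dz\|^2$, uniformly in $i$. This follows from the Sobolev inequality on the end and the Poincaré inequality on a fixed region of $O$ that joins $B$ to the end. So $Q_t$ is uniformly coercive for small $t$. Since $Q_0(\phi_i,z)=0$,
$$Q_t(\phi_i+z)\ge Q_t(\phi_i)-Ct\|dz\|+\|dz\|^2\ge Q_t(\phi_i)-C't^2 .$$
Lemma 6.2 now gives
$$2(n-1)\omega(m_i-\mathcal C_i)\ge Q_t(\phi_i)-Q_0(\phi_i)-C't^2 .$$
The difference $Q_t(\phi_i)-Q_0(\phi_i)$ is an integral over $B$. Let $i\to\infty$ using (6.2), then divide by $t$ and let $t\to0$. Write $\phi=(1\pm v)/2$ for the limit of $\phi_i$ on the chosen half.

With $T=0$ on the $+$ half we obtain $\int\zeta R_\gamma\phi^2dv_\gamma\le0$. Thus $R_\gamma=0$ on $O$. By (2.2), $f$ is constant on $O$, hence zero, and $\gamma=g$ there.

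With $\zeta=0$ and both signs of $T$ we obtain
$$\frac d{dt}\Big|_{t=0}\int_B\big(a|d\phi|^2_{g+tT}+R_{g+tT}\,\phi^2\big)\,dv_{g+tT}=0 .$$
If $\phi>0$ on $\overline B$, this integral is the total scalar curvature of $\phi^{4/(n-2)}(g+tT)$ on $B$, up to a boundary term independent of $t$. Since $T$ is arbitrary, the Einstein tensor of $\phi^{4/(n-2)}g$ vanishes. ∎

### 6.4 Identifying the limit

**The case $m=0$.** By (6.2), $v$ has zero energy, so $v\equiv1$ on $M^+$. Hence $\partial M=\emptyset$ and $O=M$. By Lemma 6.3, $f\equiv0$ and $g$ is Ricci-flat. Since $g$ is complete and has an AF end, Bishop–Gromov comparison shows that $(M,g)$ is Euclidean space.

**The case $m>0$.** Now $v$ is nonconstant on $O$, so $0<v<1$ there. Write
$$g_-=\varphi^{-2}g_+,\qquad \varphi=\Big(\frac{1+v}{1-v}\Big)^{\frac2{n-2}}>1 .$$
Both metrics are Ricci-flat. With derivatives taken in $g_+$, this gives
$$(n-2)\varphi\nabla^2\varphi+\big(\varphi\Delta\varphi-(n-1)|d\varphi|^2\big)g_+=0 .$$
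Hence $\nabla^2\varphi=b\,g_+$ and $|d\varphi|^2=2b\varphi$ for some function $b$. Differentiating the second identity shows that $b$ is constant, and it is positive because $\varphi$ is nonconstant. Put $\rho_0=\sqrt{2/b}$ and $\rho=\rho_0\sqrt\varphi$. Then
$$|d\rho|=1,\qquad \nabla^2(\rho^2/2)=g_+ .$$

On $O$, the metric $g_+$ is uniformly equivalent to the complete metric $g$, and $\rho\to\rho_0$ at $\partial O$. So along each maximal integral curve of $\nabla\rho$, the function $\rho$ takes every value in $(\rho_0,\infty)$. It follows that
$$(O,g_+)\cong\big((\rho_0,\infty)\times Y,\ d\rho^2+\rho^2g_Y\big),$$
with $Y$ connected.

In the AF end, $\rho\to\infty$. A high level set of $\rho$ therefore has a compact component in that end. So $Y$ is compact, and the far part of the cone is a neighborhood of infinity in the AF end. There $\int|\mathrm{Rm}(g_+)|^{n/2}<\infty$, which by scaling forces the cone to be flat. The end is simply connected at infinity, so $Y$ is the unit sphere. Finally,
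$$g=\Big(\frac2{1+v}\Big)^{\frac4{n-2}}g_+=\Big(1+\frac{\rho_0^{n-2}}{\rho^{n-2}}\Big)^{\frac4{n-2}}g_+ .$$
Thus $(O,g)$ is the open Schwarzschild exterior, and the flux of $v$ gives $m=2\rho_0^{n-2}$.

Along radial geodesics, this isometry extends to a smooth isometric immersion of the closed exterior onto $\overline O$. The extension is injective. Otherwise two half-balls with disjoint interiors would meet at a point of $\partial O\subset\partial G$, and $G$ would have density one there, contrary to (G1).

Hence $\overline O$ is an exterior domain. Its boundary has area $\omega(2m)^{(n-1)/(n-2)}=A$. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Choose a smooth, positive, nonincreasing function $b$ on $(0,\infty)$ such that $b(s)=s^{-n}-s^{n-2}$ for $s\le\frac12$ and $b$ is a constant $b_\infty>0$ for $s\ge1$. On $(0,\infty)\times S^{n-1}$ put
$$\gamma=\frac{ds^2}{1+b(s)s^{2-n}}+s^2g_{S^{n-1}} .$$
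The end $s\to\infty$ is Schwarzschild of mass $-b_\infty/2$, and
$$R_\gamma=-(n-1)s^{1-n}b'(s)\ge0 .$$
For $s\le\frac12$ we have $|ds|^2_\gamma=s^{2-2n}$ and $R_\gamma\ge n(n-1)s^{-2n}$.

Take a cutoff $0\le\zeta\le1$ that equals $1$ near $0$ and vanishes for $s\ge\frac12$. Define
$$f(s)=n(n-1)\int_s^\infty\frac{\zeta(t)}t\,dt,\qquad g=e^{\frac{2f}{n-1}}\gamma .$$
Then $f=0$ for $s\ge\frac12$, so $m=-b_\infty/2<0$. For $s\le\frac12$,
$$\frac{|df|^2_\gamma}{n(n-1)}\le n(n-1)s^{-2n}\le R_\gamma .$$
By (2.2), $P_{(n-1)/n}(g,f)\ge0$ everywhere. Hence $P_c(g,f)\ge0$ for all $c\le\frac{n-1}n$.

Near $s=0$, the metric $g$ is a constant multiple of $s^{-2}ds^2+s^{2-2n}g_{S^{n-1}}$. It is therefore complete. ∎
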